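# Developing turbulence in the EDQNM closure is at least as steep as $k^{-11/5}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectrum that precedes the onset of dissipation in the EDQNM closure of three-dimensional isotropic turbulence, without assuming self-similarity. For every non-zero, rapidly decaying initial spectrum, with or without a steady energy input, the inviscid enstrophy diverges at a finite time $t^*$ like $(t^*-t)^{-2}$, while $\int k^{6/5}E_k\,dk$ stays bounded. The transient exponent is therefore at least $11/5$. This proves the anomaly found numerically by Bos, Connaughton and Godeferd. It also shows that their measured values, 1.88 and 1.90, are not the asymptotic exponent of the equation.

## I. Introduction to the transient problem

A Kolmogorov spectrum extending to infinite wavenumber holds only finite energy, so a cascade can cross the whole inertial range in finite time. The spectrum left behind during this crossing need not be Kolmogorov's. Steeper transients were observed in weak MHD turbulence [1] and in Leith's diffusion model [2], and later in a wide class of differential models [3].

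Bos, Connaughton and Godeferd [4] took the question to the Eddy-Damped Quasi-Normal Markovian (EDQNM) closure [5], which keeps all the triads of the Navier–Stokes equation. They fitted their simulations to

$$E_k(t)\simeq s^{-x}F(k/s),\qquad s(t)=\frac{M_3}{M_2},\qquad M_n(t)=\int_0^\infty k^nE_k\,dk. \tag{1}$$

They found $x=1.88\pm0.04$ without forcing and $x=1.90\pm0.05$ with forcing, close to the Leith value.

The published proofs concern simpler systems. Grebenev et al. [6] constructed a self-similar solution of the Leith model with $5/3<x<1.95$. Kim [7] obtained stable blow-up in the GOY and Sabra shell models by a computer-assisted argument. For EDQNM, enstrophy blow-up has long been seen numerically [8], but we know of no published bound on the transient spectrum. The following result applies to all solutions.

**Theorem.** *Let the initial spectrum and the energy input be non-negative, with all moments $M_n$, $n\ge0$, finite, and let the initial spectrum be non-zero. Then the inviscid EDQNM equation (4) has a solution. Every maximal solution has a finite lifetime $t^*$ and, with $\tau=t^*-t$,*

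$$C^{-1}\tau^{-2}\le M_2(t)\le C\tau^{-2},\qquad \sup_{t<t^*}M_{6/5}(t)<\infty. \tag{2}$$

Since $\ln M_n$ is convex in $n$, it follows that

$$\int_K^\infty E_k\,dk\le CK^{-6/5}\quad(K>0,\ t<t^*),\qquad s(t)\ge C^{-1}M_2^{5/4}\ge C^{-2}\tau^{-5/2}. \tag{3}$$

Under Eq. (1), $M_2$ is proportional to $s^{3-x}$, so **$x\ge 11/5$**. For comparison, $x=5/3$ would give $s\sim\tau^{-3/2}$, and $x=1.88$ would give $s\sim\tau^{-1.79}$.

## II. The EDQNM model and its moments

The inviscid equation with a steady input $S_k$ is

$$\partial_tE_k=\iint\theta\,(\zeta_k\zeta_p+\zeta_q^3)\,\frac{E_q}{q}\,(k^2E_p-p^2E_k)\,dp\,dq+S_k. \tag{4}$$

The integral runs over triangles with sides $k,p,q$, and the $\zeta$'s are the cosines of the opposite angles. For a fixed $\lambda>0$,

$$\theta=\Theta(\mu_k+\mu_p+\mu_q),\quad \Theta(\mu)=\frac{1-e^{-\mu t}}{\mu},\quad \mu_k=\lambda\sqrt{Z_k},\quad Z_k=\int_0^kp^2E_p\,dp.$$

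A solution is non-negative, satisfies the time integral of (4) for almost every $k$, and has moments bounded on compact subsets of $[0,t^*)$.

We put $y=\ln k$, $U=E/k^2$, $\Omega=k^3E$ and $f=\ln\Omega$, so that $dZ=\Omega\,dy$. Subscripts are wavenumbers, and arguments such as $Z(y)$ are their logarithms. The symbol $\lesssim$ means an inequality up to a constant factor, and $\asymp$ means that this holds in both directions.

The law of cosines puts the transfer in gain–loss form:

$$\partial_tE_k-S_k=\iint_{q<p}\omega\,\big[(B_p+B_q)U_pU_q-B_qU_qU_k-B_pU_pU_k\big]\,dp\,dq. \tag{5}$$

Here

$$\omega=\theta\,\frac{(q^2-(k-p)^2)((k+p)^2-q^2)}{8kpq},\qquad B_q=(k^2-q^2)(p^2-q^2)+k^2p^2,$$

and $B_p$, $B_k$ follow by permutation. The gain is positive, because $B_p+B_q=k^2(p^2+q^2)+(p^2-q^2)^2$.

Setting $k^2=p^2+q^2+2pqu$ gives the weak form

$$\frac d{dt}\int\varphi E\,dk=\int\varphi S\,dk+\iint_{q<p}E_pE_q\int_{-1}^1\theta\,(1-u^2)H_\varphi\,du\,dp\,dq, \tag{6}$$

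$$H_\varphi=R_p(\varphi_k-\varphi_p)+R_q(\varphi_k-\varphi_q),\qquad R_p=\frac{B_q}{2k^2},\quad R_q=\frac{B_p}{2k^2}.$$

Since $(1-u^2)R_p=kp(\zeta_k\zeta_p+\zeta_q^3)$, we have $(1-u^2)|R_p|\le2kp$, and likewise $(1-u^2)|R_q|\le2kq$.

The natural rate at wavenumber $k$ is

$$D_k=\int_{q<k}\Theta(2\mu_k+\mu_q)\,dZ_q=\mathcal D(Z_k),\qquad \mathcal D(Z)=Z\int_0^1\Theta\big((2+r)\lambda\sqrt Z\big)\,2r\,dr.$$

We write $D_\infty=\mathcal D(M_2)$. Because $\Theta$ decreases and $\mu\Theta(\mu)$ increases,

$$\frac{\mathcal D}{Z}\ \text{decreases},\quad \frac{\mathcal D}{\sqrt Z}\ \text{increases},\quad \mathcal D\asymp Z\Theta(\mu)\asymp\min(tZ,\sqrt Z),\quad \Theta(\mu)\,dZ\lesssim dD. \tag{7}$$

### A heuristic picture

This paragraph is motivation only. Far above the wavenumbers that hold the enstrophy, elongated triads reduce (4) to

$$\partial_t\Omega=\tfrac2{15}D_\infty(\Omega_{yy}-5\Omega_y+10\,\Omega).$$

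This is Kazantsev's dynamo equation [9]. Its analogue for randomly strained small-scale velocity was studied in [10]. An observer moving with $\dot y=\nu D_\infty$ sees $\Omega$ grow at the rate $\gamma(\nu)D_\infty$, where

$$\gamma(\nu)=\tfrac12+\tfrac52\nu-\tfrac{15}8\nu^2.$$

We shall find that the total enstrophy grows at a rate of at most $\sigma D_\infty$, with

$$\sigma=131/144<0.91.$$

The front should outrun every observer for whom $\gamma(\nu)>\sigma$, as in the Kolmogorov–Petrovskii–Piskunov problem [11]. Now $\gamma(1.14)=0.91325$ and $1.14/\sigma>5/4$, which suggests (3).

Three difficulties must be overcome. There is no comparison principle, $\theta$ may vary abruptly with $k$, and a fast tail does not by itself control the spectrum behind it.

### Upper bounds

**Lemma 1.** *If $\varphi>0$, $\varphi/k$ is non-decreasing and $k|\varphi'|+k^2|\varphi''|\lesssim\varphi$, then*

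$$\frac d{dt}\int\varphi E\,dk\le C\int\varphi DE\,dk+\int\varphi S\,dk. \tag{8}$$

*Moreover, for $1\le\alpha\le2$ and any $K>0$,*

$$\dot M_2\le\sigma D_\infty M_2+C,\qquad \dot M_\alpha\le\big(\sigma+C(2-\alpha)\big)D_KM_\alpha+CK^{\alpha-2}D_\infty M_2+C. \tag{9}$$

*Proof.* Let $\rho=q/p$. For $\rho\le1/2$ we have

$$R_p=p^2(1+O(\rho^2)),\qquad R_q=p^2(-\rho u+O(\rho^2)),\qquad \varphi_q\le\rho\varphi_p.$$

Hence

$$(1-u^2)H_\varphi=(1-u^2)\,pqu\,(p\varphi'_p-\varphi_p)+O(q^2\varphi_p).$$

For $\rho\ge1/2$ this follows from the bounds on $R_p$ and $R_q$. The first term contributes a non-positive amount to (6), because $\theta$ is non-increasing in $u$. In the second we use $\theta\le3\theta_0$, where $\theta_0=\Theta(2\mu_p+\mu_q)$. This proves (8).

For $\varphi=k^2$ the kernel is exactly

$$H_2=p^2q^2+(p^2+q^2)pqu,$$

as in the classical quasi-normal calculation [12]. It changes sign at $u_0=-\rho/(1+\rho^2)$, whereas $k=p$ at $u_1=-\rho/2\ge u_0$. Outside $[u_0,u_1]$ we have $(\theta-\theta_0)H_2\le0$. Inside, $0\le\theta-\theta_0\le\theta_0$, and

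$$\int_{u_0}^{u_1}H_2\,du=p^2q^2\,\frac{\rho(1-\rho^2)^2}{8(1+\rho^2)}\le\frac{p^2q^2}{32}.$$

To check the last step, put $r=\rho^2$.

- For $r\le2/5$, use $4\rho\le5r+4/5$ and $1+r-(5r+4/5)(1-r)^2\ge(1-6r)^2/5$.
- For $r\ge2/5$, use $\rho(1-r)<2/5$ and $1-r\le3/5$.

We conclude that

$$\int\theta(1-u^2)H_2\,du\le\Big(\frac43+\frac1{32}\Big)\theta_0p^2q^2=\frac32\sigma\,\theta_0p^2q^2.$$

For $\varphi=k^\alpha$,

$$(1-u^2)\big|H_\alpha-(\alpha-1)p^{\alpha-2}H_2\big|\lesssim(2-\alpha)p^\alpha q^2.$$

Indeed, the terms of first order in $\rho$ cancel, and the difference vanishes at $\alpha=2$. After division by $p^\alpha q^2$ it depends on $\alpha$ in a Lipschitz manner for $\alpha\ge3/2$, and is bounded for $\alpha\ge1$. Thus

$$\dot M_\alpha\le\Big(\frac32\sigma+C(2-\alpha)\Big)\int k^{\alpha-2}D\,dZ+C.$$

On $k\le K$ we have $D\le D_K\sqrt{Z/Z_K}$. The square root increases and has mean $2/3$ with respect to $dZ/Z_K$, while $k^{\alpha-2}$ is non-increasing. Chebyshev's integral inequality bounds this part of the integral by $\frac23D_KM_\alpha$. The rest is at most $K^{\alpha-2}D_\infty M_2$. Letting $K\to\infty$ with $\alpha=2$ gives the first inequality in (9). ∎

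### Existence and positivity

We use the compactness method of kinetic theory [13]. Keep only triads with $k,p,q\le n$, and replace $Z$ by $Z+1/n$. The result is a locally Lipschitz equation in $L^1$ that preserves positivity and the energy balance.

The truncated $\theta$ is still non-increasing in $u$, and it is at most $t$. The proof of (8) therefore gives $\dot M_j\le C_j(tM_2M_j+1)$ for $j\ge1$. All moments are thus bounded uniformly in $n$, on a time interval determined by the starting time and $M_2$.

The loss rate in (5) is $O(k+k^2)$. The gain integrated over $(0,\delta)$ is $O(\delta)$, so energy cannot concentrate at $k=0$. Since $du=k\,dk/pq$, the gain integrated over a set $\mathcal S$ is

$$\lesssim M_2\Big(\int_0^\delta E\,dk+\frac{|\mathcal S|M_0}\delta\Big).$$

The approximations are consequently uniformly integrable, and equicontinuous in time. A subsequence converges weakly in $L^1$ at every time. Along it $Z$, and hence $\theta$, converges locally uniformly, so we may pass to the limit in (6). By (8), a solution can be continued as long as $M_2$ is bounded.

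Let $k_0>0$ lie in the support of the initial spectrum. Pairs of wavenumbers near $k_0$ feed every $k<2k_0$, so $E$ is bounded below on compact subsets of $(0,2k_0)\times(0,t^*)$.

Now put $k_j=(3/2)^jk_0$ and work on a compact time interval. If $E\ge e^{-\beta_j}$ on $[k_j,k_{j+1}]$, then after a delay proportional to $2^{-j}$ the gain term gives $E\ge e^{-2\beta_j-Ck_j^2}$ on $[k_{j+1},k_{j+2}]$. Hence $\beta_j\lesssim k_j^2$, and

$$\ln E_k\ge-C(1+k^2), \tag{10}$$

uniformly for $k$ bounded away from zero and $t$ in compact subsets of $(0,t^*)$.

## III. Growth of the spectrum in a moving window

Lower bounds come from averages of $f=\ln\Omega$, for which $\theta$ never has to be differentiated. The idea is that of Nash's logarithmic estimate [14]. The result is a weighted relative of the H-theorem for Markovian closures [15].

For $\ell\ge1/4$ define

$$g(y)=\frac{y\,e^{-y/2\ell}}{\sqrt{2\ell^3}}\,\mathbf 1_{y>0},\qquad G(y)=\frac{e^{-y/2\ell}}\ell\,\mathbf 1_{y>-1},\qquad b(Y,t)=\int g^2(y-Y)f\,dy.$$

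Then $\int g^2=1$. Within unit distance of $y$, both $g^2$ and $\ell^2g'^2$ are $\lesssim G(y)$. Let

$$\epsilon(y)=\int e^{-|y-y'|}\,dD(y').$$

**Lemma 2.** *If $\dot Y=\nu D(Y)$ with $\nu=\nu(t)\ge0$, then for $t>0$, in time-integrated form,*

$$\frac{db}{dt}\ge\gamma(\nu)D(Y)-C(1+\nu^2)\int G(y-Y)\Big[\frac{D(y)}\ell+\epsilon(y)+D(y+1)-D(Y)\Big]dy. \tag{11}$$

*The constant $C$ does not depend on $\ell$.*

*Proof.* We first calculate with the window fixed, then add its motion, and finally justify the manipulations.

*Fixed window.* Order each triad as $q<k<p=k+qh$, with $0<h<1$. Put $\rho=q/k$, $[f]=f_p-f_k$ and $\chi=g^2/k^3$, where $g$ is evaluated at $y-Y$.

Divide (5) by $E$ and integrate against $g^2\,dy$. We discard the source and the gain of the smallest leg, which are non-negative.

Consider a loss term whose other factor of $U$ does not belong to the smallest leg. That partner is at least half as large as the leg losing energy. By the bounds on $R_p,R_q$ and by (7), such terms total $O(\int g^2\epsilon\,dy)$. What remains is

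$$\int\omega U_q\big\{\chi_k(Ar-B_q)+\chi_p(A'/r-B_q)\big\}\,dq\,dk\,dp,$$

where $r=U_p/U_k$, $A=B_q+B_p$ and $A'=B_q+B_k$. The braces equal

$$2\sqrt{\chi_k\chi_p}\,(\sqrt{AA'}-B_q)-B_q(\sqrt{\chi_k}-\sqrt{\chi_p})^2+2\sqrt{\chi_k\chi_pAA'}\,(\cosh\xi-1),$$

with $e^\xi=r\sqrt{\chi_kA/(\chi_pA')}$. If $g_k=0$, the last term is to be read as $\chi_pA'/r\ge0$.

Uniformly in $0<\rho\le1$,

$$\omega U_q\,dq\,dk\,dp=\frac{\theta(1-h^2)}{2k\rho^2}(1+O(\rho))\,dZ_q\,dy\,dh,\qquad A,\ A',\ B_q=2k^4(1+O(\rho)),$$

$$\sqrt{AA'}-B_q=k^4\rho^2(1+h^2+O(\rho)),\qquad \ln(A/A')=2\rho h+O(\rho^2),$$

$$\sqrt{\chi_k}-\sqrt{\chi_p}=k^{-3/2}\rho\Big(\tfrac32hg+O\big((\rho+\ell^{-1})\sqrt G\big)\Big).$$

The factors $1+O(\rho)$ in the first line are bounded away from zero. With respect to the measure $(1-h^2)\,dh\,dy\,dZ_q$, the integrand is therefore

$$\theta\Big[g^2\Big(1-\frac54h^2\Big)+\frac{2\Gamma}{\rho^2}(\cosh\xi-1)+O\big((\rho+\ell^{-1})G\big)\Big]. \tag{12}$$

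Here $\Gamma=g_kg_p(1+O(\rho))$ and $\Gamma\asymp g_kg_p$. We also have

$$[f]=\xi+\tfrac52\rho h+\ln(g_p/g_k)+O(\rho^2). \tag{13}$$

*Motion of the window.* This adds $-\dot Y\int(g^2)'f\,dy$. For each $q<e^Y$ let

$$\bar f_k=\int_0^1\psi(h)f_{k+qh}\,dh,\qquad \psi=\tfrac{15}8(1-h^2)^2.$$

Then

$$\bar f-f=\int\psi\,[f]\,dh,\qquad \partial_y\bar f=-\rho^{-1}\int\psi'\,[f]\,dh. \tag{14}$$

Writing $f=\bar f-(\bar f-f)$ and integrating by parts gives the exact identity

$$-\int(g^2)'f\,dy=\iint(1-h^2)\frac J\rho[f]\,dh\,dy,\qquad J=\tfrac{15}2hg^2+\tfrac{15}4\rho(1-h^2)gg'.$$

Let $\bar\theta=\Theta(2\mu(Y)+\mu_q)$, so that $\dot Y=\nu\int_{q<e^Y}\bar\theta\,dZ_q$. The motion thus adds $\nu\bar\theta J[f]/\rho$ to (12) for $q<e^Y<k$.

Insert (13), use $\cosh\xi-1\ge\xi^2/2$, and complete the square:

$$\frac{\theta\Gamma\xi^2}{\rho^2}+\frac{\nu\bar\theta J\xi}\rho\ge-\frac{\nu^2\bar\theta^2J^2}{4\theta\Gamma}.$$

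Since $g_p\ge e^{-\rho/2\ell}g_k$, we have

$$\frac{J^2}\Gamma\le\frac{225}4h^2g^2+O(\rho G),\qquad |J\ln(g_p/g_k)|\lesssim\frac{\rho G}\ell.$$

Also $\bar\theta/\Lambda\le\theta\le\bar\theta$, where $\Lambda=\mu(y+1)/\mu(Y)$. The integrand for $q<e^Y<k$ is therefore at least

$$\bar\theta g^2\Big(1-\frac54h^2+\frac{75}4\nu h^2-\frac{225}{16}\nu^2h^2\Big)-C(1+\nu^2)\,\bar\theta G\,(\rho+\ell^{-1}+\Lambda-1).$$

We have $\int_0^1(1-h^2)\,dh=2/3$ and $\int_0^1h^2(1-h^2)\,dh=2/15$. The first term thus integrates to $\gamma(\nu)D(Y)$.

The errors, and the triads with $q>e^Y$ or $k<e^Y$, are covered by the following consequences of (7):

$$\int_{q<k}\Theta(\mu_q)\rho\,dZ_q\lesssim\epsilon(y),\qquad \int_{q<k}\theta\,dZ_q\le D(y),$$

$$(\Lambda-1)D(Y)\le D(y+1)-D(Y),\qquad \int_{e^Y<q<k}\theta\,dZ_q\lesssim D(y)-D(Y).$$

This gives (11).

*Justification.* First multiply $g(y)$ by $\exp(-e^y/n)$. By (10), all the integrals above then converge absolutely. For $q<e^Y$ the lower bound on $g_p/g_k$ changes by a factor of at most $e^{1/n}$. The additional errors vanish as $n\to\infty$ by dominated convergence.

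It remains to see that $b$ is finite. For $\ell=1/4$ this follows from (10). Slide that window a distance $z$ during a fixed time interval, so that $\nu\lesssim z$. Then (11) gives $b(Y+z)\ge-C(1+z^2)$ for $z\ge0$. Hence $|f|$ is integrable against any one-sided, exponentially decaying weight. ∎

The error in (11) can be absorbed by averaging over the position of the window. Put

$$\kappa=\ell^{-2},\qquad \pi(z)=\kappa e^{-\kappa z}\mathbf 1_{z>0},\qquad w=\pi*g^2,$$

$$a(Y,t)=\int\pi(z)\,b(Y+z,t)\,dz=\int w(y-Y)f\,dy,\qquad \bar D(Y)=\int\pi(z)D(Y+z)\,dz.$$

We have $\bar D\ge D$ and $0\le\bar D'\le\kappa\bar D$. For large $\ell$, the $\pi$-average of the error integral in (11) is therefore $O(\bar D(Y)/\ell)$.

Let all the windows move with the common speed $\nu D(Y)$, where $0\le\nu\le2$. The main term for the window at $Y+z$ is then at least $\gamma(\nu)D(Y)+\frac12(D(Y+z)-D(Y))$. Fixing $\ell$ sufficiently large, once and for all, we obtain

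$$\frac d{dt}a(Y(t),t)\ge\big(\gamma(\nu)-10^{-3}\big)D(Y)\qquad\text{if }\dot Y=\nu D(Y),\quad 0\le\nu\le2. \tag{15}$$

For fixed $Y$ there is no square to complete, and we obtain

$$\partial_ta(Y,t)\ge\tfrac14\bar D(Y)+\mathcal P. \tag{16}$$

Here $\mathcal P\ge0$ is the $\pi$-average of the $\cosh$ terms in (12), together with the gain terms having $g_k=0$. In particular, $a(Y,t)$ increases with time.

From now on, constants may depend on $\ell$ and on the solution. The next lemma shows that $a$ rises quickly whenever it is far below the logarithm of a nearby amount of enstrophy.

**Lemma 3.** *Suppose that $Z(Y+z)\le C_0e^{\kappa z}Z(Y)$ for all $z\ge0$. Let $m$ be either*

1. *the enstrophy in $[Y+2,Y+3]$, or*
2. *the enstrophy in $[Y-\frac14,Y]$, provided that it is at least $Z(Y)/C_0$.*

*Then at almost every such time, with constants depending on $C_0$,*

$$\partial_ta(Y)\gtrsim D(Y)\,\big(\ln m-a(Y)-C\big)_+^2. \tag{17}$$

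*Proof.* Translate $Y$ to $0$, and put $N=\partial_ta/D(0)\ge1/4$. For $q<1<k$ the hypothesis gives $\theta\gtrsim\bar\theta e^{-\kappa y/2}$.

By (13),

$$g_k^2[f]^2\lesssim\Gamma(\cosh\xi-1)+\rho^2G.$$

Also $\cosh[f]\lesssim\cosh\xi$ wherever $g_k\asymp g_p$. Since $\bar\theta\,dZ_q/D(0)$ is a probability measure on $q<1$, Eq. (16) provides a value of $q$ for which

$$\iint(1-h^2)\Big(we^{-\kappa y/2}\,\frac{[f]^2}{\rho^2}+\mathbf 1_{2<y<3}\cosh[f]\Big)dh\,dy\lesssim N.$$

For this $q$, Eq. (14) gives

$$\int we^{-\kappa y/2}\big(|\bar f-f|^2+|\partial_y\bar f|^2\big)\,dy\lesssim N.$$

Now $w\asymp\min(y^3,1)e^{-\kappa y}$ for $y>0$. For $y_0\in[\frac1{10},3]$, the Cauchy–Schwarz inequality yields

$$|\bar f(y)-\bar f(y_0)|\lesssim\sqrt N\,\big(y^{-1}+e^{3\kappa y/4}\big).$$

Integrating against $w$ shows that $|\bar f(y_0)-a|\lesssim\sqrt N$.

In case 1, Jensen's inequality gives $\Omega\le e^{\bar f}\int\psi\,e^{-[f]}\,dh$. Thus $m\lesssim Ne^{a+C\sqrt N}$.

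In case 2, take triads with $\ln q,\ln k\in[-\frac14,0]$ and $\ln p\in[\frac1{10},\frac3{10}]$. They are uniformly non-degenerate and have $g_k=0$. Their contribution to $\mathcal P$ is

$$\gtrsim\Theta(\mu(0))\,m^2\int_{1/10}^{3/10}\frac{dy}\Omega\gtrsim D(0)\,m\,e^{-a-C\sqrt N},$$

again by Jensen's inequality. In both cases $\ln m-a\le C+C\sqrt N$, which is (17). ∎

## IV. Bounds on transient spectra

### The rate of blow-up

Fix $t_1\in(0,t^*)$. For $Y\in\frac14\mathbb Z$ define

$$m(Y,t)=Z(Y)-Z(Y-\tfrac14),\qquad \bar m(Y,t)=\sup_{Y'\in\frac14\mathbb Z}e^{a(Y',t)-\kappa|Y-Y'|}.$$

The envelope $\bar m$ increases with time and is $\gtrsim e^{-\kappa|Y|}$ for $t\ge t_1$.

**Lemma 4.** *For all $Y\in\frac14\mathbb Z$ and $t_1\le t<t^*$, we have $m(Y,t)\lesssim\bar m(Y,t)$.*

*Proof.* Let $N$ be the supremum of $m/\bar m$ up to a time $T<t^*$. It is finite, since $m\le e^{-|Y|+1}(M_1+M_3)$. Assume $N\ge2$, and choose $(Y_0,t_0)$ with

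$$m_0:=m(Y_0,t_0)\ge\tfrac12N\bar m(Y_0,t_0).$$

Then

$$m(Y_0+z,t)\le2e^{\kappa|z|}m_0\qquad(t_1\le t\le t_0). \tag{18}$$

Put $Z_*=Z(Y_0,t)+m_0$ and $\tilde m=\int\operatorname{sech}(y-Y_0)\,dZ$. The test function $k^2\operatorname{sech}(y-Y_0)$ satisfies the conditions of Lemma 1. With (7) and (18), this gives

$$\frac{d\tilde m}{dt}\lesssim m_0\,\mathcal D(Z_*).$$

The source has been absorbed here, since it contributes $O(e^{-|Y_0|})$ while $m_0\gtrsim e^{-\kappa|Y_0|}$.

We have $\tilde m(t_0)\ge m_0/2$. Going backwards from $t_0$, we therefore have $\tilde m\ge m_0/4$ until $\int\mathcal D(Z_*)\,dt$ reaches a fixed $\delta>0$. If we arrive at $t_1$ first, then $m_0\lesssim\tilde m(t_1)\lesssim e^{-|Y_0|}$, and $N\lesssim1$.

Otherwise, consider any time in this interval. By (18), some $Y_1$ within a bounded distance of $Y_0$ has $m(Y_1)\gtrsim m_0$. There are two possibilities.

- If $Z(Y_0)$ exceeds a large fixed multiple of $m_0$, case 1 of Lemma 3 applies with $Y=Y_1-3$.
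- If not, case 2 applies with $Y=Y_1$.

Either way $Z(Y)\asymp Z_*$, and (18) supplies the growth hypothesis.

Only a bounded number of values of $Y$ occur. One of them therefore obeys

$$\partial_ta\gtrsim\mathcal D(Z_*)\,(\ln m_0-a-C)_+^2$$

on a set of times over which $\int\mathcal D(Z_*)\,dt\gtrsim\delta$. At other times $a$ does not decrease. Integration gives $a(Y,t_0)\ge\ln m_0-C$, so again $N\lesssim1$. The bound does not depend on $T$. ∎

Let $\mathcal G=\sum_Ye^{a(Y,t)}$. Jensen's inequality gives

$$e^{a(Y)}\le\int w(y-Y)\,dZ(y)\lesssim M_2. \tag{19}$$

Summing the first inequality, and using Lemma 4 for the converse, we find $\mathcal G\asymp M_2$.

Let $Y_0$ be a median of the weights $e^{a(Y)}$. By (19),

$$\mathcal G\lesssim Z(Y_0+z)+e^{-\kappa z}M_2.$$

For a large fixed $z$ this implies $Z(Y_0+z)\gtrsim M_2$. Hence $\bar D(Y)\gtrsim D_\infty$ for all $Y\ge Y_0$, and (16) gives $\dot{\mathcal G}\gtrsim D_\infty\mathcal G$.

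Since $\mathcal G$ increases, $M_2$ is bounded below for $t\ge t_1$. Thus $D_\infty\asymp\sqrt{M_2}$ and $\dot{\mathcal G}\gtrsim\mathcal G^{3/2}$. It follows that $t^*<\infty$ and $M_2\lesssim\tau^{-2}$.

By maximality $M_2$ is unbounded, so $\dot M_2\lesssim M_2^{3/2}$ gives $M_2\gtrsim\tau^{-2}$. This proves the first part of (2).

It is now convenient to use the two clocks

$$I(t)=\int_{t_1}^tD_\infty\,dt',\qquad L(t)=2+\ln\frac{t^*-t_1}{\tau}.$$

They satisfy $dI\asymp dL$, and $\ln M_2=2L+O(1)$.

### The speed of the front

Consider the ray

$$y_*(t)=y_1+1.138\,I(t).$$

Call $t$ *good* if a fraction at least $10^{-3}$ of the enstrophy lies beyond $y_*(t)$. Choose $y_1$ so that $t_1$ is good. The good times form a closed set.

At every good time $t_0$ there is a position $Y\ge y_*(t_0)$ with

$$a(Y,t_0)\ge\ln M_2(t_0)-C\ln L(t_0). \tag{20}$$

To see this, note that Lemma 4 gives $\sum_{Y\ge y_*-z}e^{a(Y)}\gtrsim M_2$ for a large fixed $z$. By (8), $M_3\lesssim e^{CL}$. By (19), the terms with $Y>C'L$ are then negligible if $C'$ is large. One of the remaining $O(L)$ terms has $a(Y)\ge\ln M_2-\ln L-C$.

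We may shift this window forward by $z$. Indeed, $w(y-z)\le e^{\kappa z}w(y)$ and $\int w(y-Y)\ln_+(\Omega/M_2)\,dy\lesssim1$, so

$$\ln M_2-a(Y+z)\le e^{\kappa z}\big(\ln M_2-a(Y)+C\big).$$

This proves (20).

Suppose now that $t_0$ is good and that no time in $(t_0,t]$ is good. On this interval, (7) gives $D(y)\ge0.999D_\infty$ for $y\ge y_*$. Launch the window (20) with

$$\dot Y=1.14\,D(\max(Y,y_*)).$$

Its speed exceeds $1.138D_\infty$, so it stays ahead of the ray. Equation (15) then gives $\dot a\ge0.911D_\infty$. On the other hand, (19) and (9) give

$$a\le\ln M_2(t_0)+0.91\,\big(I(t)-I(t_0)\big)+C.$$

Hence $I(t)-I(t_0)\lesssim\ln L(t_0)$.

Since $\ln M_2\le\sigma I+C$, the last good time $t_0\le t$ always satisfies

$$L(t)-L(t_0)\lesssim\ln L(t),\qquad y_*(t_0)\ge2c_0L(t)-C\ln L(t),\qquad c_0=\frac{1.138}\sigma>\frac54. \tag{21}$$

### The spectrum behind the front

So far we have located only a small fraction of the enstrophy. To control the rest, launch the window (20) again, this time with $\nu=2/3$, where $\gamma$ takes its maximum value $4/3$.

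The window stays beyond the fixed point $y_*(t_0)$, and $D$ increases with $y$. Equations (15), (19) and (20) therefore give, for every $t>t_0$,

$$\int_{t_0}^tD(y_*(t_0),t')\,dt'\le\tfrac85\big(L(t)-L(t_0)\big)+C\ln L(t_0). \tag{22}$$

Choose $5/4<c_2<c_1<c_0$, and $\eta>0$ with $(1+\eta)c_1<c_0$. Consider an interval on which $L$ is large and grows by a factor of at most $1+\eta$. By (21), the point $2c_1L$ stays behind $y_*(t_0)$ throughout it, where $t_0$ is the last good time before the interval.

Any time interval ending at $t$ is covered by $O(\ln L(t))$ such intervals and a fixed initial one. Summing (22) over them gives

$$\int_{t'}^tD\big(2c_1L(t''),t''\big)\,dt''\le\tfrac85\big(L(t)-L(t')\big)+C\ln^2L(t). \tag{23}$$

Now apply (9) with $\ln K=2c_1L$ and $\alpha=2-\delta$. Take $\delta>0$ so small that the coefficient of $D_KM_\alpha$ is at most $1$ and $2-2c_1\delta>8/5$. Gronwall's inequality and (23) yield

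$$M_{2-\delta}\lesssim e^{C\ln^2L}\Big(e^{8L/5}+\int_2^Le^{\frac85(L-L')}e^{(2-2c_1\delta)L'}\,dL'\Big)\lesssim e^{(2-2c_1\delta)L+C\ln^2L}.$$

Since $Z_k\le k^\delta M_{2-\delta}$ and $D\lesssim\sqrt Z$, it follows that

$$D(2c_2L)\,dt\lesssim e^{-(c_1-c_2)\delta L+C\ln^2L}\,dL.$$

This is integrable up to $t^*$.

Finally, apply (9) with $\ln K=2c_2L$ and $\alpha=6/5$. We have just shown that the coefficient of $M_{6/5}$ is integrable. The remaining term satisfies

$$K^{-4/5}D_\infty M_2\,dt\lesssim e^{(2-8c_2/5)L}\,dL,$$

which is integrable because $c_2>5/4$. Thus $M_{6/5}$ is bounded, and the theorem is proved. ∎

### Comparison with earlier results

The theorem confirms the qualitative finding of [4] that the transient is steeper than $k^{-5/3}$. It does so for all the initial data considered here, with a bound on the exponent that is independent of $\lambda$ and of the input.

It also separates EDQNM from the Leith model, whose exponent is below $1.95$ [6]. The near agreement between the two that was reported in [4] cannot persist in the scaling limit.

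We have not established why the fitted exponents are smaller than $11/5$, but there are two plausible reasons. The growth rate $\gamma$ comes from elongated triads, and a logarithmic grid with 24 points per decade may represent those with $q/k\lesssim0.1$ poorly. In addition, fronts driven by a linear tail approach their limiting speed slowly and are sensitive to a cut-off in that tail [16]. Our bounds are asymptotic and do not exclude an apparent exponent near $1.9$ over a few decades.

## V. Conclusion

Every solution of the inviscid EDQNM equation with non-zero, rapidly decaying data blows up in finite time, with enstrophy of order $(t^*-t)^{-2}$. Up to that time, the energy above any wavenumber $K$ is bounded as it would be for a $k^{-11/5}$ spectrum. The mechanism is that large-scale strain amplifies the ultraviolet tail faster than the total enstrophy can grow, which forces the front to outrun the Kolmogorov rate.

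We have not proved uniqueness or convergence to a self-similar profile, and we do not claim that $11/5$ is sharp. The forcing treated here is a prescribed input, whereas the forced runs of [4] held the lowest shells fixed. The result concerns the closure, and the corresponding question for the Navier–Stokes equation is not addressed.
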